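\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\TRO}{\mathrm{TRO}}
\newcommand{\JCstar}{$JC^*$}
\newcommand{\JC}{$JC$}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\begin{document}

\title{Operator space structure of \JCstar-triples via dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47L25; 17C65; 46L70}
\keywords{Cartan factor; dilation; JC-operator space; operator space
ideal; triple envelope; universal TRO}

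\begin{abstract}
We show that a completely contractive triple homomorphism on a concrete
\JCstar-triple extends to a TRO homomorphism on the TRO it generates.
The argument is a dilation lemma for one operator, followed by
polarisation. It gives a short proof, free of structure theory, of the
theorem of Bunce, Feely and Timoney that the \JC-operator space
structures of a non-Hilbertian Cartan factor correspond bijectively to
the operator space ideals of its universal TRO. The proof applies to
every \JCstar-triple, and shows that no \JC-operator space has a non-zero
\v{S}ilov boundary.
\end{abstract}
\maketitle

\section{Introduction}

A TRO (\emph{ternary ring of operators}) is a norm closed subspace of
$\B(H)$ which contains $ab^*c$ whenever it contains $a$, $b$ and $c$. If
only the symmetrised products $\{a,b,c\} = (ab^*c + cb^*a)/2$ are required
to stay in the subspace, it is a \emph{\JCstar-subtriple} of $\B(H)$. A
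Banach space linearly isometric to such a subspace is a
\emph{\JCstar-triple}. Hilbert spaces, $C^*$-algebras and the
non-exceptional Cartan factors are examples. The norm of a \JCstar-triple
$E$ determines its triple product but not its matrix norms, as the row and
column Hilbert spaces show. The operator space structures induced on $E$
by linear isometries onto \JCstar-subtriples are its \emph{\JC-operator
space structures}.

Following work of Neal and Russo \cite{NR} on contractively complemented
subspaces of $\B(H)$, Bunce, Feely and Timoney \cite{BFT} studied these
structures through a \emph{universal TRO}, $T^*(E)$, which was also found
by Bohle and Werner \cite{BW}. Each ideal $\cI$ of $T^*(E)$ meeting the
canonical copy of $E$ only in zero, an \emph{operator space ideal}, gives a
\JC-operator space structure $E_{\cI}$. It is easy to see that there are no
others, and the difficulty is to tell them apart. The main theorem of
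\cite{BFT}, Theorem~6.8 there, asserts that $\cI \leftrightarrow E_{\cI}$
is a bijection when $E$ is a Cartan factor, of any dimension, other than a
Hilbert space. It is proved by computing $T^*(E)$ for each type of factor,
listing the ideals, and separating the resulting structures by means of
copies of $M_2(\IC)$ or, for spin factors, by rigidity of injective
envelopes. It is also asked, after \cite[Theorem 6.5]{BFT}, whether there
is any \JCstar-triple with operator space ideals $\cI \subsetneq \cJ$ such
that $E_{\cI} = E_{\cJ}$.

Bunce and Timoney later obtained the bijection for Hilbert spaces
\cite{BT1} and for all universally reversible \JCstar-triples
\cite[\S5]{BT2}, identifying the triple envelopes in both cases. The second
of these results is the closest to ours. To apply it to a Cartan factor one
must first prove that the factor is universally reversible, and spin
factors of dimension greater than four are not. We know of no earlier
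treatment of an arbitrary \JCstar-triple.

Our aim is to prove the bijection directly, for every \JCstar-triple
(Theorem~\ref{main}), and so also to answer the above question in the
negative. We need neither a description of $T^*(E)$ nor reversibility,
biduals or injective envelopes. Like any complete contraction, a completely
contractive triple homomorphism $\phi$ is a corner of a $*$-representation.
For a single element $x$, the fact that $\phi$ preserves the odd powers
$x(x^*x)^n$ forces this corner to split off on the support of $\phi(x)$.
The identities expressing this are sesquilinear in $x$, so they may be
polarised, and then they show that $\phi$ extends to a TRO homomorphism.

The use of dilations in this way goes back to Arveson's unique extension
property (see \cite{Arv,DM}). For unital Jordan $*$-homomorphisms, our
extension theorem follows from Choi's multiplicative domain theorem
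\cite{Choi}. Pisier \cite{Pis} used the equality case of the
Cauchy--Schwarz inequality for unitary generators much as we do for partial
isometries. Fuller, Hartz and Lupini \cite[Lemma 2.5]{FHL} showed that a
non-degenerate TRO homomorphism has only trivial dilations. The point here
is that $\phi$ is assumed to preserve only the symmetrised product, and
that there need be no unit or non-zero partial isometry in its domain.

Standard facts are recalled in \S\ref{secBackground}, and the proof
occupies \S\ref{secCC} and \S\ref{secOSS}. In \S\ref{secCartan}, which
plays no part in that proof, we recover the explicit lists of structures
found in \cite{BFT}, so that these too may be read off without appeal to
that paper.

\section{Background}
\label{secBackground}

All spaces are complex, and all ideals are norm closed. A \emph{triple
homomorphism} is a linear map preserving $\{a,b,c\}$, and a \emph{TRO
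homomorphism} is one preserving $ab^*c$. An ideal of a TRO is a closed
subspace containing $ab^*c$ whenever it contains one of $a,b,c$. By a
\emph{word} in a set $E \subseteq \B(H)$ we mean a product
\[
x_1 x_2^* x_3 \cdots x_{2n}^* x_{2n+1} \qquad (n \geq 0,\ x_i \in E).
\]
If $z_1, z_2, z_3$ are words then so is $z_1z_2^*z_3$, and the closed linear
span of the words is $\TRO(E)$, the TRO generated by $E$.

We use two groups of classical results.

\begin{lemma}
\label{standard}
\begin{enumerate}[(a)]
\item \cite[Theorem 4]{H74}, \cite[Proposition 3.4]{H81}
Triple homomorphisms between \JCstar-triples are contractive, and are
isometric when injective. Surjective linear isometries between
\JCstar-triples are triple isomorphisms.
\item \cite[Proposition 2.1]{Ham}
TRO homomorphisms are completely contractive, and are completely isometric
when injective. The quotient of a TRO by an ideal is (isomorphic to) a TRO.
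\end{enumerate}
\end{lemma}

\begin{theorem}[Wittstock, Haagerup, Paulsen;
{\cite[Theorems 8.2 and 8.4]{Pau}}]
\label{WHP}
Let $X$ be a subspace of $\B(H)$ and $\phi \colon X \to \B(K)$ a complete
contraction. Then there are a Hilbert space $L$, a $*$-homomorphism
$\pi \colon \B(H) \to \B(L)$ and isometries $V, W \colon K \to L$ such that
$\phi(x) = V^* \pi(x) W$ for all $x \in X$.
\end{theorem}

The \emph{universal TRO} of a \JCstar-triple $E$ is a TRO $T^*(E)$,
generated by the range of an injective triple homomorphism
$\alpha_E \colon E \to T^*(E)$, such that every triple homomorphism
$\phi \colon E \to \B(K)$ has the form $\tilde\phi \circ \alpha_E$ for a TRO
homomorphism $\tilde\phi \colon T^*(E) \to \B(K)$. These properties
determine it up to isomorphism. To construct it, let $\alpha_E$ be the direct
sum of all triple homomorphisms $E \to \B(\ell_2(\kappa))$, for all cardinals
$\kappa \leq \mathrm{card}(E) + \aleph_0$, and put
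$T^*(E) = \TRO(\alpha_E(E))$. Any $\phi$ is a direct sum of maps unitarily
equivalent to these, as one sees by decomposing $K$ into cyclic subspaces
for the unital $C^*$-algebra generated by $\phi(E)$.

\begin{definition}[{\cite[\S6]{BFT}}]
An ideal $\cI$ of $T^*(E)$ is an \emph{operator space ideal} if
$\cI \cap \alpha_E(E) = \{0\}$. In that case $x \mapsto \alpha_E(x) + \cI$
is, by Lemma~\ref{standard}, an isometry onto a \JCstar-subtriple of the TRO
$T^*(E)/\cI$, and $E_{\cI}$ denotes $E$ with the induced \JC-operator space
structure. Two structures on $E$ are \emph{equal} if the identity map is a
complete isometry between them.
\end{definition}

\section{Complete contractions}
\label{secCC}

We begin with a statement about a single operator and its compression.

\begin{lemma}
\label{one}
Let $a \in \B(L)$ and $b \in \B(K)$, and let $V, W \colon K \to L$ be
isometries such that
\[
V^* a (a^*a)^n W = b (b^*b)^n \qquad \text{for all } n \geq 0.
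\]
Then $aWb^* = Vbb^*$ and $a^*Vb = Wb^*b$.
\end{lemma}

\begin{proof}
Let $a = u|a|$ and $b = v|b|$ be the polar decompositions. The hypothesis
says that
\begin{equation}
\label{calc}
V^* u f(|a|) W = v f(|b|)
\end{equation}
for all odd polynomials $f$. By uniform approximation, \eqref{calc} holds for
every continuous $f$ on $[0,\infty)$ with $f(0) = 0$. Taking
$f(t) = t^{1/n}$ and passing to the strong limit gives $V^*uW = v$.

Let $\xi$ be in the range of $b^*$. Then
$\langle W\xi, u^*Vv\xi \rangle = \|v\xi\|^2 = \|\xi\|^2$. The two vectors in
this inner product have norm at most $\|\xi\|$, so $W\xi = u^*Vv\xi$. Hence,
by \eqref{calc} with $f(t) = t^2$,
\[
\|aW\xi\|^2 = \langle |a|^2 W\xi, u^*Vv\xi \rangle
= \langle v|b|^2 \xi, v\xi \rangle = \|b\xi\|^2 = \|V^*aW\xi\|^2 .
\]
Therefore $aW\xi$ lies in the range of $V$, and
$aW\xi = VV^*aW\xi = Vb\xi$. This is the first identity. The second follows
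from it, since taking adjoints shows that the hypothesis also holds with
$a^*, b^*, W, V$ in place of $a, b, V, W$.
\end{proof}

\begin{theorem}
\label{ext}
Let $E$ be a \JCstar-subtriple of $\B(H)$. Every completely contractive
triple homomorphism $\phi \colon E \to \B(K)$ extends to a TRO homomorphism
$\TRO(E) \to \B(K)$.
\end{theorem}

\begin{proof}
Write $\phi(x) = V^*\pi(x)W$ as in Theorem~\ref{WHP}. Let $x \in E$. Since
$x(x^*x)^{n+1} = \{x, x, x(x^*x)^n\}$, each $x(x^*x)^n$ lies in $E$ and is
sent by $\phi$ to $\phi(x)(\phi(x)^*\phi(x))^n$. So Lemma~\ref{one} applies
to $a = \pi(x)$ and $b = \phi(x)$. It shows that the identities
\begin{equation}
\label{polar}
\pi(x) W \phi(y)^* = V \phi(x) \phi(y)^*, \qquad
\pi(x)^* V \phi(y) = W \phi(x)^* \phi(y)
\end{equation}
hold when $y = x$. Each of them equates two sesquilinear functions of
$(x,y)$. By polarisation, they hold for all $x, y \in E$.

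Let $P$ be the projection onto the closed span of the ranges of the
operators $\phi(y)^*$, $y \in E$. Then $\phi(x)P = \phi(x)$, and the first
identity in \eqref{polar} gives $\pi(x)WP = V\phi(x)$ for all $x \in E$.
Starting from this and using the two identities alternately, we obtain
\[
\pi(x_1)\pi(x_2)^* \cdots \pi(x_{2n+1}) W P
= V \phi(x_1)\phi(x_2)^* \cdots \phi(x_{2n+1})
\]
for all $x_1, \ldots, x_{2n+1} \in E$. Thus the bounded linear map
$z \mapsto V^*\pi(z)WP$ sends each word in the $x_i$ to the same word in the
$\phi(x_i)$. Its restriction to $\TRO(E)$ is therefore a TRO homomorphism
extending $\phi$.
\end{proof}

\section{Operator space structures}
\label{secOSS}

The following contains \cite[Theorem 6.8]{BFT}, which is the case of a
non-Hilbertian Cartan factor.

\begin{theorem}
\label{main}
Let $E$ be any \JCstar-triple.
\begin{enumerate}[(a)]
\item For operator space ideals $\cI$ and $\cJ$ of $T^*(E)$, the identity map
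$E_{\cI} \to E_{\cJ}$ is completely contractive if and only if
$\cI \subseteq \cJ$.
\item The map $\cI \mapsto E_{\cI}$ is a bijection from the operator space
ideals of $T^*(E)$ onto the \JC-operator space structures of $E$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $q_{\cI}$ and $q_{\cJ}$ be the quotient maps, and realise their
ranges as concrete TROs. The identity map $E_{\cI} \to E_{\cJ}$ is then the
triple homomorphism
\[
\phi \colon q_{\cI}(\alpha_E(x)) \mapsto q_{\cJ}(\alpha_E(x))
\qquad (x \in E),
\]
whose domain generates $T^*(E)/\cI$. If $\phi$ is completely contractive, it
extends by Theorem~\ref{ext} to a TRO homomorphism $\theta$ on
$T^*(E)/\cI$. The TRO homomorphisms $\theta \circ q_{\cI}$ and $q_{\cJ}$ agree
on $\alpha_E(E)$, hence on $T^*(E)$, and so $\cI \subseteq \cJ$. Conversely, if
$\cI \subseteq \cJ$ then $\phi$ is a restriction of the natural TRO
homomorphism $T^*(E)/\cI \to T^*(E)/\cJ$, which is completely contractive.

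(b) Injectivity follows from (a). For surjectivity, let $\phi$ be a linear
isometry from $E$ onto a \JCstar-subtriple of $\B(K)$. It is a triple
homomorphism by Lemma~\ref{standard}(a), and $\cI = \ker\tilde\phi$ is an
operator space ideal because $\phi$ is injective. The induced map
$T^*(E)/\cI \to \B(K)$ is completely isometric by Lemma~\ref{standard}(b), so
the structure induced by $\phi$ is $E_{\cI}$.
\end{proof}

Recall from \cite{Ham} that, for an operator space $X \subseteq \B(H)$, the
completely isometric embedding of $X$ in its triple envelope
$\mathcal{T}(X)$ extends to a TRO homomorphism $q$ from $\TRO(X)$ onto
$\mathcal{T}(X)$. The kernel of $q$ is the \v{S}ilov boundary of $X$.

\begin{corollary}
Let $E$ be a \JCstar-subtriple of $\B(H)$.
\begin{enumerate}[(a)]
\item Every complete isometry from $E$ onto a \JCstar-subtriple $F$ of
$\B(K)$ extends to a TRO isomorphism from $\TRO(E)$ onto $\TRO(F)$.
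\item The \v{S}ilov boundary of $E$ is zero, and $\TRO(E)$ is its triple
envelope.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), apply Theorem~\ref{ext} to the isometry and to its inverse. The two
extensions are mutually inverse on generators, hence everywhere. For (b),
note that $q(E)$ is a \JCstar-subtriple. By (a), $q|_E$ extends to an
injective TRO homomorphism on $\TRO(E)$, and this extension must be $q$.
\end{proof}

\section{Cartan factors}
\label{secCartan}

By Theorem~\ref{main}, to list the structures on $E$ without repetition it
is enough to know $T^*(E)$ and its ideals. We now do this for the
non-Hilbertian Cartan factors. The conclusions are those of
\cite[\S5, \S6]{BFT}. The method is a coordinatisation in the manner of
Jacobson and Rickart \cite{JR}, using products of range projections as in
\cite{NR,BW}, and it treats the rectangular and symplectic factors together.

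Let $D = \B(H_0)$, where $H_0$ is a non-zero Hilbert space. Let
$x \mapsto x^t$ denote a transposition on $D$ and also the induced
transposition on $M_n(D)$, and fix $\eps = \pm 1$. We consider two
configurations.
\begin{enumerate}
\item[(R)] The indices $1, \ldots, n$ are split into two classes, each with
at least two members. Indices are \emph{adjacent} if they lie in different
classes, and $T$ is the TRO spanned by the $a \otimes e_{ij}$ with $a \in D$
and $i,j$ adjacent.
\item[(S)] $n \geq 5$, any two distinct indices are \emph{adjacent}, and
$T = M_n(D)$.
\end{enumerate}

\begin{proposition}
\label{coord}
In either configuration, $T$ is the universal TRO of
$F = \{x \in T : x^t = \eps x\}$, with the inclusion as $\alpha_F$.
\end{proposition}

\begin{proof}
For adjacent $i,j$ and $a \in D$, put
$a[ij] = a \otimes e_{ij} + \eps a^t \otimes e_{ji} \in F$. If $j$ is adjacent
to $i$ and $k$, if $l$ is adjacent to $k$, and if $(i,j) \neq (k,l)$, then
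\begin{equation}
\label{prod}
\begin{aligned}
a[ij]\, b[kj]^*\, c[kl] &= ab^*c \otimes e_{il}, \\
c[kl]\, b[kj]^*\, a[ij] &= \eps (ab^*c)^t \otimes e_{li}.
\end{aligned}
\end{equation}
So $F$ generates $T$. Also the $a[ij]$ generate $F$ as a triple, since in
case (S) the diagonal elements of $F$ are obtained by adding the two products
with $l = i$. Given a triple homomorphism $\phi \colon F \to \B(K)$, it remains
to find a TRO homomorphism on $T$ agreeing with $\phi$ on the $a[ij]$.

\emph{Step 1: support projections.} Let $p_{ij} = p_{ji}$ and $q_{ij} = q_{ji}$
be the final and initial projections of the partial isometry $\phi(1[ij])$.
Applying $\phi$ to $2\{1[ij], 1[ij], a[kl]\}$ gives
\begin{equation}
\label{peirce}
p_{ij} w + w q_{ij} = \bigl| \{i,j\} \cap \{k,l\} \bigr| \, w,
\qquad \text{where } w = \phi(a[kl]).
\end{equation}
In general, suppose that $p$ and $q$ are projections and $pw + wq = mw$ with
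$m \in \{0,1,2\}$. Then $pww^* = mww^* - wqw^*$ is self-adjoint, so $p$ commutes
with $ww^*$. Moreover $pw = wq = 0$ if $m = 0$, and $pw = wq = w$ if $m = 2$.

It follows that the $p_{ij}$ commute, and that $p_{ij}p_{kl} = 0$ for disjoint
pairs. The same holds for the $q_{ij}$. Suppose that $i,j,k,l$ are distinct and
that $i,k$ are both adjacent to $j,l$. The case $m = 2$, with
$p = p_{ij} + p_{kl}$ and $q = q_{ij} + q_{kl}$, shows that $p$ dominates the
orthogonal projections $p_{il}$ and $p_{kj}$. By symmetry,
\begin{equation}
\label{square}
p_{ij} + p_{kl} = p_{il} + p_{kj}.
\end{equation}

Let $\chi$ be a character of the $C^*$-algebra generated by the $p_{ij}$, and
let $G$ be the non-empty set of pairs $\{i,j\}$ with $\chi(p_{ij}) = 1$. Any two
members of $G$ intersect, so either all contain a common index or they form a
triangle. There are no triangles in case (R). In case (S), a triangle with
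side $\{i,j\}$ would contradict \eqref{square} for two indices $k,l$ outside
the triangle. So all members of $G$ contain some index $i$, and then
\eqref{square} shows that $G$ consists of all adjacent pairs containing $i$.

As this holds for every $\chi$, the projections $P_i = \prod_j p_{ij}$ (over $j$
adjacent to $i$) are mutually orthogonal, and $p_{ij} = P_i + P_j$. Likewise
$q_{ij} = Q_i + Q_j$ for mutually orthogonal projections $Q_i$.

\emph{Step 2: matrix entries.} Let $w = \phi(a[ij])$. By \eqref{peirce},
$w = (P_i + P_j) w (Q_i + Q_j)$. Using \eqref{peirce} for a pair $\{i,k\}$ with
$k \neq j$ then gives $P_i w + w Q_i = w$, whence $P_iwQ_i = P_jwQ_j = 0$.
Therefore
\[
\phi(a[ij]) = a_{ij} + \eps (a^t)_{ji},
\qquad \text{where } a_{ij} = P_i \phi(a[ij]) Q_j .
\]
In particular $1_{ij}1_{ij}^* = P_i$ and $1_{ij}^*1_{ij} = Q_j$. We claim that
\begin{equation}
\label{rule}
a_{ij} b_{kj}^* c_{kl} = (ab^*c)_{il}
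\qquad \text{whenever $i,k$ are both adjacent to $j,l$.}
\end{equation}
If $(i,j) \neq (k,l)$, add the two equations \eqref{prod} and apply $\phi$. On
the left, the first product expands to $a_{ij}b_{kj}^*c_{kl}$ and the second lies
in $P_l\B(K)Q_i$, so multiplying by $P_i$ gives \eqref{rule}. In the remaining
case, choose $m \neq j$ adjacent to $i$. By the case just proved,
\[
a_{ij}b_{ij}^*c_{ij} = a_{ij}b_{ij}^*1_{im}1_{im}^*c_{ij}
= (ab^*)_{im}1_{im}^*c_{ij} = (ab^*c)_{ij}.
\]

\emph{Step 3: the extension.} In case (R), the orthogonality of the $P_i$ and
of the $Q_j$, together with \eqref{rule}, says that
$a \otimes e_{ij} \mapsto a_{ij}$ is a TRO homomorphism, as required.

In case (S), define $\lambda(a \otimes e_{ik}) = a_{ij}1_{kj}^* \in P_i\B(K)P_k$,
where $j \notin \{i,k\}$ and $i = k$ is allowed. Take $c = 1$ in \eqref{rule}
and multiply on the right by $1_{kl}^*$. This shows that the choice of $j$ is
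immaterial and that $a_{ij}b_{kj}^* = \lambda(ab^* \otimes e_{ik})$. In
particular the linear map $\lambda \colon M_n(D) \to \B(K)$ preserves adjoints.
Also \eqref{rule} gives
\begin{equation}
\label{action}
\lambda(a \otimes e_{ik})\, c_{kl} = (ac)_{il} \qquad (l \notin \{i,k\}).
\end{equation}
Multiplying on the right by $1_{ml}^*$, with $l \notin \{i,k,m\}$, shows that
$\lambda$ is multiplicative.

For each $j$ choose $k(j) \neq j$, and put
$u = \sum_j \lambda(1 \otimes e_{j,k(j)})\, 1_{k(j),j}$. Then
$uu^* = \sum_j P_j = \lambda(1)$, so $x \mapsto \lambda(x)u$ is a TRO
homomorphism. By \eqref{action} it sends $a \otimes e_{ij}$ to $a_{ij}$ for
$i \neq j$, as required.
\end{proof}

The Cartan factors other than Hilbert spaces are, up to linear isometry, those
in the next statement. (The symmetric $2 \times 2$ and antisymmetric
$4 \times 4$ matrices are spin factors.)

\begin{theorem}
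\label{lists}
\begin{enumerate}[(a)]
\item Let $E = \B(H,K)$ with $2 \leq \dim H \leq \dim K$. Then
$T^*(E) = E \oplus E^t$ with $\alpha_E(x) = x \oplus x^t$. The \JC-operator
space structures of $E$ are, without repetition, those induced by $\alpha_E$
and by
\[
x \mapsto (x + I) \oplus x^t, \qquad x \mapsto x \oplus (x^t + I^t),
\]
where $I$ ranges over the non-zero ideals of $E$. There are three if $H$ is
finite dimensional and five if $\dim H = \aleph_0$.
\item Let $E = \{x \in \B(H) : x^t = \eps x\}$, where $\dim H \geq 3$ if
$\eps = 1$ and $\dim H \geq 5$ if $\eps = -1$. Then $T^*(E) = \B(H)$, and $E$ has
exactly one \JC-operator space structure.
\item A spin factor has three \JC-operator space structures if its dimension
is finite and even, and otherwise has exactly one.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The TRO $E$ is the directed union of the sub-TROs $X = \B(H,K')$, where
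$K' \subseteq K$ has finite dimension at least two if $H$ is finite dimensional,
and $\dim K' = \dim H$ otherwise. Each $X$ is isomorphic to a space of
$r \times s$ matrices over some $D$, with $r, s \geq 2$. By case (R) of
Proposition~\ref{coord}, $T^*(X) = X \oplus X^t$. The extensions to these TROs of
a triple homomorphism on $E$ are unique, hence compatible, and so
$T^*(E) = E \oplus E^t$.

The ideals of $E \oplus E^t$ are the $I \oplus J^t$ with $I,J$ ideals of $E$. Such
an ideal meets $\alpha_E(E)$ in $\alpha_E(I \cap J)$. Every non-zero ideal of $E$
contains the finite rank operators, so $I \cap J = \{0\}$ exactly when $I$ or $J$
is zero. Now apply Theorem~\ref{main}. For the count, the ideals of $E$
correspond bijectively to those of its right $C^*$-algebra $\B(H)$
\cite[Theorem 3.22]{RW}, which has one non-zero ideal in the first case and two
in the second.

(b), (c) If $H$ is infinite dimensional we may write $H = H_0 \otimes \IC^5$. So
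case (S) of Proposition~\ref{coord} gives $T^*(E) = \B(H)$ in (b) whenever
$\dim H \geq 5$.

The remaining factors are unital Jordan $*$-algebras of operators. If $\phi$ is
a triple homomorphism on such an algebra $E$ and $u = \phi(1)$, then
$\psi(x) = \phi(x)u^*$ is a Jordan $*$-homomorphism with $\phi(x) = \psi(x)u$. If a
$*$-homomorphism $\lambda$ extends $\psi$, then the TRO homomorphism
$x \mapsto \lambda(x)u$ extends $\phi$. Hence $T^*(E)$ is the universal
$C^*$-algebra of the Jordan algebra $E$, which is classical. For the symmetric
$n \times n$ matrices with $n \geq 3$ it is $M_n(\IC)$ \cite{JR}. For a spin
factor it is the Clifford $C^*$-algebra, which is simple if $\dim E$ is odd or
infinite, and is $M_{2^m}(\IC) \oplus M_{2^m}(\IC)$ if $\dim E = 2m+2$
\cite[\S6.2, \S7.1]{HOS}.

In (b), a non-zero ideal of $\B(H)$ contains the finite rank operators and so
meets $E$ non-trivially. In (c), $E$ is a simple Jordan algebra containing the
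identity of $T^*(E)$, so the operator space ideals are exactly the proper ideals.
The assertions now follow from Theorem~\ref{main}.
\end{proof}

\end{document}
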